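\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Irr}{\operatorname{Irr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Character degrees and translations of polynomials]{Character Degrees of Sylow $p$-subgroups of $E_6(3^f)$ and $E_8(5^f)$ via Translations of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q$ be a power of a prime $p$. Le and Magaard studied a family of irreducible characters of a Sylow $p$-subgroup of $E_6(q)$ for $p=3$, with degrees $q^7$ and $q^7/3$, and a similar family for $E_8(q)$ and $p=5$, with degrees $q^{16}$ and $q^{16}/5$. We give one short proof for both families, which needs no table of commutators and no computer. It reduces the problem to the action of the translations $x\mapsto x+t$ on polynomials of degree less than $2p$. We also correct the number of characters of degree $q^{16}$.
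\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Chevalley group over the field $\F_q$ of characteristic $p$. In type $A$ every irreducible character of a Sylow $p$-subgroup of $G$ has degree a power of $q$, see Isaacs \cite{Is}. This can fail when $p$ is bad for $G$, that is, when $p$ divides a coefficient of the highest root. For the classical groups at $p=2$ see Sangroniz \cite{San}. Our subject is the failure in type $E$ at the primes $3$ and $5$, which was found by Le and Magaard \cite{LM}.

For $k=6,8$ write $UE_k(q)$ for the product of the positive root groups $X_\beta$ of $E_k(q)$. Let $U_k$ be its quotient by the product of the root groups of height at least $k-1$. Every positive root except the highest remains a root when a suitable simple root is added. So, by the commutator formula, the nontrivial central root groups of $U_k$ are exactly those of height $k-2$. The family considered in \cite{LM} is
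\[
\FF_k:=\{\chi\in\Irr(U_k) : X_\beta\not\subset\ker\chi \text{ for all } \beta \text{ of height } k-2\}.
\]

\begin{theorem}\label{thm:main}
The degrees in $\FF_6$ and $\FF_8$ are distributed as follows.
\begin{itemize}
\item[(a)] For $q=3^f$, the family $\FF_6$ consists of $(q-1)^5(q^2-(q-1)/2)$ characters of degree $q^7$ and $9(q-1)^6/2$ characters of degree $q^7/3$.
\item[(b)] For $q=5^f$, the family $\FF_8$ consists of $(q-1)^7(q^4-(q-1)/4)$ characters of degree $q^{16}$ and $25(q-1)^8/4$ characters of degree $q^{16}/5$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{LM} with one necessary correction; we refer throughout to the arXiv version. The number of characters of degree $q^{16}$ is given there as $(q-1)^8(q^3+q^2+q+3/4)$, which is too small by $(q-1)^7$. Indeed $U_8$ has order $q^{43}$ and seven central root groups, so the squares of the degrees in $\FF_8$ must add up to $(q-1)^7q^{36}$. The numbers in \cite{LM} give $(q-1)^7(q^{36}-q^{32})$. The cause is that the value $B_2=0$ is left out of the count following \cite[Lemma 4.5]{LM}.

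The proof in \cite{LM} grew out of the treatment of $D_4(2^f)$ by Himstedt, Le and Magaard \cite{HLM}. It computes stabilizers one height at a time from explicit commutator relations, with a case distinction at each height. Le, Magaard and Paolini revisit the characters of degrees $q^7/3$ and $q^{16}/5$ in \cite{LMP1}, and they parametrize all of $\Irr(UE_6(q))$ in \cite{LMP2} with the help of the algorithm of \cite{GLMP}. These papers also calculate with root elements.

From \cite{LM} we keep the decomposition $U_k=A\rtimes T$ with $A$ abelian, and the use of a torus to normalize the central character. The new step is to write down at once a set of $q^p$ characters of $A$ which meets every relevant $T$-orbit. It comes from multiplication of polynomials for $E_6$ and from the Wronskian for $E_8$. Only the translations in $T$ can move a point of this set into the set again, and a table with six rows verifies this for both groups. The idea of such a slice, and of testing it on leading terms, is modelled on Kostant's section \cite{Ko}. The two tensor spaces we use are well known prehomogeneous spaces, see Wright and Yukie \cite{WY}.

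We use the following notation. Let $P_n$ be the space of polynomials in $\F_q[x]$ of degree at most $n$, and let $D=d/dx$. Let $N_n\le GL(P_n)$ be the unitriangular group, whose elements send each $x^i$ to $x^i$ plus terms of lower degree. It contains the translations $\sigma_t:g(x)\mapsto g(x+t)$, $t\in\F_q$. Composition of maps is written as a product, and groups act on linear forms by composition on the right.

\begin{definition}
Let $\bS$ be the set of linear forms $\tau$ on $P_{2p-1}$ with $\tau(P_{p-2})=0$ and $\tau(x^{p-1})=1$.
\end{definition}

The set $\bS$ has $q^p$ elements, and $(\F_q,+)$ acts on it by $\tau\mapsto\tau\sigma_t$. The numbers in Theorem \ref{thm:main} come from this action.

\begin{proposition}\label{prop:trans}
The set $\bS$ is the union of $q^{p-1}-\frac{q-1}{p-1}$ orbits with trivial stabilizer and $p\,\frac{q-1}{p-1}$ orbits with stabilizer of order $p$.
\end{proposition}
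\noindent{\it Proof.} This is proved in Subsection \ref{pf:trans}.~$\Box$

\medskip
To pass from orbits to characters we use the method of little groups, see Serre \cite[\S8.2, Proposition 25]{Se}. Choose a nontrivial character $\phi$ of $(\F_q,+)$. The linear characters of a finite $\F_q$-vector space $A$ are then the $\phi\lambda$, where $\lambda$ runs over the dual space $A^*$.

\begin{lemma}\label{lem:little}
Let a finite group $T$ act linearly on $A$. For $\lambda\in A^*$ with stabilizer $T_\lambda$ and $\rho\in\Irr(T_\lambda)$, let $\chi_{\lambda,\rho}$ be the character of $A\rtimes T$ induced from the character $au\mapsto\phi(\lambda(a))\rho(u)$ of $A\rtimes T_\lambda$. Its degree is $[T:T_\lambda]\rho(1)$. As $\lambda$ runs over representatives of the $T$-orbits, the $\chi_{\lambda,\rho}$ run over $\Irr(A\rtimes T)$ without repetition.
\end{lemma}

The only other result we quote is the standard description of the action of a Levi subgroup on a unipotent radical, which is recalled in Subsection \ref{pf:model}. Sections \ref{sec:E6} and \ref{sec:E8} set up the two cases and deduce Theorem \ref{thm:main} from three lemmas. Section \ref{sec:proofs} proves these for both cases together.

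\section{Sylow $3$-subgroups of $E_6(3^f)$}\label{sec:E6}

Let $p=3$ and $U=U_6$. We keep the letter $p$ in everything that will be used again for $E_8$.

\begin{definition}\label{def:E6}
Put
\begin{itemize}
\item[(a)] $V:=P_1\otimes P_2\otimes P_2$, with the natural action of $T:=N_1\times N_2\times N_2$;
\item[(b)] $\mu:V\to P_5$, $\ g_1\otimes g_2\otimes g_3\mapsto g_1g_2g_3$;
\item[(c)] $v_{ijl}:=x^i\otimes x^j\otimes x^l$ for $0\le i\le1$ and $0\le j,l\le2$.
\end{itemize}
\end{definition}

We call the $v_{ijl}$ the basis vectors of $V$. Let $V_m$ be the span of those which $\mu$ sends to $x^m$, and say that they have degree $m$. Thus $\mu$ is a graded map onto $P_{2p-1}$. The dimensions of $V_0,\dots,V_5$ are $1,3,5,5,3,1$.

\begin{definition}\label{def:common}
Put
\begin{itemize}
\item[(a)] $A:=V/(V_0\oplus\dots\oplus V_{p-2})$, so that $A^*\subset V^*$;
\item[(b)] $\lambda_0(v):=$ the coefficient of $x^{p-1}$ in $\mu(v)$;
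\item[(c)] $\Omega:=\{\lambda\in A^*:\lambda=\lambda_0\text{ on }V_{p-1}\}$;
\item[(d)] $S:=\{\tau\mu:\tau\in\bS\}\subset\Omega$;
\item[(e)] $\Gamma:=\{\sigma_t:t\in\F_q\}\le T$, where $\sigma_t$ translates all factors simultaneously.
\end{itemize}
\end{definition}

For $u\in T$ the map $u-1$ lowers degrees in $V$. Hence $T$ acts on $A$ and preserves $\Omega$. As $\mu$ is surjective and $\mu\sigma_t=\sigma_t\mu$, the $\Gamma$-set $S$ is isomorphic to $\bS$. We have $|T|=q^7$ and $|\Omega|=q^{5+3+1}$, so
\begin{equation}\label{eq:size}
|\Omega|=[T:\Gamma]\,|S|.
\end{equation}

Let $H$ be the product of the diagonal subgroups of the $GL(P_n)$, one for each factor $N_n$ of $T$. It normalizes $T$ and preserves each $V_m$, so it acts on $A\rtimes T$ by automorphisms.

\begin{lemma}\label{lem:model}
With this notation we have:
\begin{itemize}
\item[(a)] There is an isomorphism $U\cong A\rtimes T$ which takes the root groups of height $p+1$ to the lines spanned by the basis vectors of degree $p-1$.
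\item[(b)] $H$ is transitive on the linear forms on $V_{p-1}$ which are nonzero on each of these basis vectors.
\end{itemize}
\end{lemma}
\noindent{\it Proof.} This is proved in Subsection \ref{pf:model}.~$\Box$

\medskip
Next we consider the possible leading terms of elements of $T$. For $d\ge1$ let $\ft_d$ be the degree $d$ part of the Lie algebra of $T$. An element of $\ft_d$ has one component for each factor $N_n$ of $T$, namely an endomorphism of $P_n$ which sends every $x^i$ to a multiple of $x^{i-d}$, and to $0$ if $i<d$. It acts on $V$ by the Leibniz rule and maps $V_m$ to $V_{m-d}$. Let $\partial\in\ft_1$ have all its components equal to $D$.

\begin{lemma}\label{lem:lie}
If $Y\in\ft_d$ and $\lambda_0Y$ vanishes on $\ker\mu$, then $Y\in\F_q\partial$. In particular $Y=0$ if $d>1$.
\end{lemma}
\noindent{\it Proof.} This is proved in Subsection \ref{pf:lie}.~$\Box$

\begin{lemma}\label{lem:slice}
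Every $T$-orbit in $\Omega$ meets $S$ in exactly one $\Gamma$-orbit, and $T_\lambda=\Gamma_\lambda$ for all $\lambda\in S$.
\end{lemma}
\noindent{\it Proof.} This is deduced from Lemma \ref{lem:lie} in Subsection \ref{pf:slice}.~$\Box$

\medskip
We can now count. By Lemma \ref{lem:model} (a) we may regard $V_{p-1}$ as a central subgroup of $U$. An irreducible character belongs to our family if and only if it lies over $\phi\nu$, where $\nu$ is a linear form on $V_{p-1}$ which is nonzero on all $p+2$ basis vectors. There are $(q-1)^{p+2}$ such forms. By Lemma \ref{lem:model} (b) they all carry the same number of characters of each degree, so we take $\nu=\lambda_0|_{V_{p-1}}$.

The characters over this $\phi\nu$ are the $\chi_{\lambda,\rho}$ of Lemma \ref{lem:little} with $\lambda\in\Omega$. By Lemma \ref{lem:slice}, the $T$-orbits in $\Omega$ and their stabilizers are given by Proposition \ref{prop:trans}. An orbit with trivial stabilizer yields one character of degree $|T|$, and an orbit with stabilizer of order $p$ yields $p$ characters of degree $|T|/p$. The whole family therefore consists of
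\begin{equation}\label{eq:count}
\begin{aligned}
(q-1)^{p+2}\Bigl(q^{p-1}-\frac{q-1}{p-1}\Bigr)&\quad\text{characters of degree }|T|,\\
\frac{p^2(q-1)^{p+3}}{p-1}&\quad\text{characters of degree }|T|/p.
\end{aligned}
\end{equation}
With $p=3$ and $|T|=q^7$ this is Theorem \ref{thm:main} (a).

\section{Sylow $5$-subgroups of $E_8(5^f)$}\label{sec:E8}

Let $p=5$ and $U=U_8$. An exterior square now takes the place of the last two tensor factors, and the Wronskian takes the place of their product.

\begin{definition}\label{def:E8}
Put
\begin{itemize}
\item[(a)] $V:=P_3\otimes\Lambda^2P_4$, with the natural action of $T:=N_3\times N_4$;
\item[(b)] $\mu:V\to P_9$, $\ g_1\otimes(g_2\wedge g_3)\mapsto g_1(g_2g_3'-g_2'g_3)$;
\item[(c)] $v_{ijl}:=(l-j)^{-1}\,x^i\otimes(x^j\wedge x^l)$ for $0\le i\le3$ and $0\le j<l\le4$.
\end{itemize}
\end{definition}

Then $\mu(v_{ijl})=x^{i+j+l-1}$. Again $\mu$ maps onto $P_{2p-1}$ and commutes with translations. We define $V_m$, $A$, $\lambda_0$, $\Omega$, $S$, $\Gamma$, $H$, $\ft_d$ and $\partial$ exactly as in Section \ref{sec:E6}. The dimensions of $V_0,\dots,V_9$ are
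\[
1,\ 2,\ 4,\ 6,\ 7,\ 7,\ 6,\ 4,\ 2,\ 1.
\]
In particular $\dim V_{p-1}=p+2$. Since $|\Omega|=q^{7+6+4+2+1}=q^{20}$, $|T|=q^{16}$ and $|S|=q^5$, equation \eqref{eq:size} still holds.

\begin{lemma}\label{lem:E8}
Lemmas \ref{lem:model}, \ref{lem:lie} and \ref{lem:slice} hold for these data.
\end{lemma}
\noindent{\it Proof.} Subsections \ref{pf:model}--\ref{pf:slice} cover this case as well.~$\Box$

\medskip
Hence \eqref{eq:count} holds with $p=5$ and $|T|=q^{16}$, which is Theorem \ref{thm:main} (b).

\section{The proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:trans}}\label{pf:trans}
Let $t\ne0$. The polynomial $y=x^p-t^{p-1}x$, which also plays the central role in \cite{LM}, is fixed by $\sigma_t$. For $0<i<p$ the polynomial $(\sigma_t-1)x^i$ has degree exactly $i-1$, so $(\sigma_t-1)P_{p-1}=P_{p-2}$. From $P_{2p-1}=P_{p-1}\oplus yP_{p-1}$ we get
\[
(\sigma_t-1)P_{2p-1}=P_{p-2}\oplus yP_{p-2}.
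\]
Thus $\sigma_t$ fixes $\tau\in\bS$ if and only if $\tau(yP_{p-2})=0$, that is,
\[
\tau(x^i)=0\quad(p\le i\le 2p-3),\qquad \tau(x^{2p-2})=t^{p-1}.
\]
So $\tau$ determines $t^{p-1}$, and its stabilizer is $\F_pt$. There are $\frac{q-1}{p-1}$ possible values of $t^{p-1}$, and $\tau(x^{2p-1})$ is arbitrary. Hence exactly $q\,\frac{q-1}{p-1}$ of the $q^p$ points of $\bS$ have a nontrivial stabilizer. These lie in orbits of length $q/p$, and the others lie in orbits of length $q$.~$\Box$

\subsection{Proof of Lemma \ref{lem:model}}\label{pf:model}
(a) Number the simple roots so that $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_k$ form a chain and $\alpha_2$ is joined to $\alpha_4$. Put $\alpha=\alpha_4$ for $E_6$ and $\alpha=\alpha_5$ for $E_8$. The other simple roots define the derived group $L$ of a Levi subgroup, of type $A_1A_2A_2$ or $A_3A_4$ respectively. Let $Q_i$ be the product of the $X_\beta$ for which the coefficient of $\alpha$ in $\beta$ is at least $i$. The positive root groups of $L$ generate a copy of $T$, and $UE_k(q)=Q_1\rtimes T$.

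We use the following standard fact about simply laced groups, see Azad, Barry and Seitz \cite{ABS}. The quotient $Q_1/Q_2$ is the group of $\F_q$-points of the irreducible $L$-module with lowest weight $\alpha$, and its weight spaces are the root groups in which $\alpha$ has coefficient $1$.

As a weight of $L$, the root $\alpha$ is minus the sum of the fundamental weights at the nodes adjacent to $\alpha$. Each of these nodes is an end node of its component, except in the component $A_4$, where it is next to an end node. Identify a component $A_n$ with the diagram of $SL(P_n)$, read from the appropriate end. The module is then the tensor product of the natural modules $P_n$, with $\Lambda^2P_4$ in place of $P_4$. So $Q_1/Q_2\cong V$ as $T$-modules, and the root groups correspond to the lines $\F_qv_{ijl}$.

The lowest weight space is $V_{2p-1}$, and adding a simple root of $L$ lowers the degree by one. Hence height $h$ corresponds to degree $2p-h$. The roots of $L$ have height at most $p-1$. The lowest root in $Q_2$ is
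\[
\alpha_2+\alpha_3+2\alpha_4+\alpha_5\quad\text{for }E_6,\qquad
\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+\alpha_6\quad\text{for }E_8,
\]
of height $p+2=k-1$. Passing to $U$ therefore factors out exactly $Q_2$ and $V_0,\dots,V_{p-2}$, which proves (a).

\medskip
(b) Write $a_i$, $b_i$ and, for $E_6$, $c_i$ for the eigenvalues on $x^i$ of the components of an element of $H$. We must show that $H$ can multiply the basis vectors of degree $p-1$ by arbitrary nonzero scalars.

For $E_6$ take $a_1=b_1=c_1=1$. Then $v_{011}$, $v_{101}$, $v_{110}$, $v_{020}$, $v_{002}$ are multiplied by $a_0$, $b_0$, $c_0$, $a_0b_2c_0$, $a_0b_0c_2$, and these are arbitrary.

For $E_8$ take $b_3=b_4=1$. Then $v_{014}$, $v_{023}$, $v_{104}$, $v_{113}$, $v_{203}$, $v_{212}$, $v_{302}$ are multiplied by
\[
a_0b_1,\quad a_0b_2,\quad a_1b_0,\quad a_1b_1,\quad a_2b_0,\quad a_2b_1b_2,\quad a_3b_0b_2 .
\]
If all seven equal $1$, then $b_2=b_1=b_0=b_1b_2$, so all $b_i$ and all $a_i$ equal $1$. This endomorphism of the finite group $(\F_q^\times)^7$ is thus injective, and hence surjective.~$\Box$

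\subsection{Proof of Lemma \ref{lem:lie}}\label{pf:lie}
We use descending induction on $d$, starting from $\ft_d=0$ for $d\ge p$. The product rule gives $\mu\partial=D\mu$. So $\partial$ preserves $\ker\mu$, and $\lambda_0\partial=0$ because $Dx^p=0$. It follows that $\lambda_0[\partial,Y]=-\lambda_0Y\partial$ vanishes on $\ker\mu$. As $[\partial,Y]\in\ft_{d+1}$, induction gives $[\partial,Y]=0$.

For $n<p$ the map $D$ has a single Jordan block on $P_n$, so only polynomials in $D$ commute with it. Hence $Y=(aD^d,bD^d,cD^d)$ for $E_6$ and $Y=(aD^d,bD^d)$ for $E_8$, with $a,b,c\in\F_q$. Write $(i)_d=i(i-1)\cdots(i-d+1)$. For a basis vector $v_{ijl}$ of degree $p-1+d$ we have
\[
\lambda_0(Yv_{ijl})=
\begin{cases}
a\,(i)_d+b\,(j)_d+c\,(l)_d&\text{for }E_6,\\[4pt]
a\,(i)_d+b\,\dfrac{(l-j+d)(j)_d+(l-j-d)(l)_d}{l-j}&\text{for }E_8.
\end{cases}
\]
The difference of two basis vectors of the same degree lies in $\ker\mu$. So the values in each row of the following table are equal in $\F_q$, and this gives the last column.
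\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|l|l|l}
p&d&v&\lambda_0(Yv)&\text{consequence}\\ \hline
3&1&v_{012},\ v_{021},\ v_{111}&b+2c,\ \ 2b+c,\ \ a+b+c&a=b=c\\
3&2&v_{121},\ v_{112},\ v_{022}&2b,\ \ 2c,\ \ 2b+2c&b=c=0\\ \hline
5&1&v_{024},\ v_{123}&5b,\ \ a+4b&a=b\\
5&2&v_{313},\ v_{034},\ v_{304}&6a,\ \ 6b,\ \ 6a+6b&a=b=0\\
5&3&v_{314},\ v_{224},\ v_{323}&6a,\ \ -12b,\ \ 6a-12b&a=b=0\\
5&4&v_{324},\ v_{234}&-24b,\ \ -72b&b=0
\end{array}
\]
For $d=p-1$ the first component of $Y$ is zero in any case, since it acts on $P_{p-2}$. Thus $Y=a\partial$ if $d=1$, and $Y=0$ otherwise.~$\Box$

\subsection{Proof of Lemma \ref{lem:slice}}\label{pf:slice}
Suppose that $u\in T$ and that both $\lambda$ and $\lambda u$ lie in $S$. We claim that $u\in\Gamma$. After multiplying $u$ on the right by a translation, we may assume that its first component fixes the polynomial $x$. We must then show that $u=1$.

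If $u\neq1$, write each component of $u$ as the identity plus a sum of homogeneous maps which lower the degree. Let $d$ be the smallest drop in degree occurring in any component, and let $Y\in\ft_d$ consist of the terms with that drop. Then $Y\ne0$ and the first component of $Y$ kills $x$, so $Y\notin\F_q\partial$.

For $v\in V_{p-1+d}$ we have $uv=v+Yv$ in $A$, with $Yv\in V_{p-1}$. If also $\mu(v)=0$, then $\lambda$ and $\lambda u$ both vanish on $v$, whence
\[
\lambda_0(Yv)=\lambda(Yv)=\lambda(uv)-\lambda(v)=0 .
\]
Now $\ker\mu$ is graded, and $\lambda_0Y$ is zero on all other $V_m$. So $\lambda_0Y$ vanishes on $\ker\mu$. This contradicts Lemma \ref{lem:lie} and proves the claim.

By the claim, every $\lambda\in S$ satisfies $T_\lambda=\Gamma_\lambda$ and $\lambda T\cap S=\lambda\Gamma$. In particular $|\lambda T|=[T:\Gamma]\,|\lambda T\cap S|$. The $T$-orbits which meet $S$ therefore contain $[T:\Gamma]\,|S|$ points in all, and by \eqref{eq:size} they cover $\Omega$.~$\Box$

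\begin{thebibliography}{99}

\bibitem{ABS} H. Azad, M. Barry and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem{GLMP} S. M. Goodwin, T. Le, K. Magaard and A. Paolini, \emph{Constructing characters of Sylow $p$-subgroups of finite Chevalley groups}, J. Algebra \textbf{468} (2016), 395--439; arXiv:1512.02678.

\bibitem{HLM} F. Himstedt, T. Le and K. Magaard, \emph{Characters of the Sylow $p$-subgroups of the Chevalley groups $D_4(p^n)$}, J. Algebra \textbf{332} (2011), 414--427.

\bibitem{Is} I. M. Isaacs, \emph{Characters of groups associated with finite algebras}, J. Algebra \textbf{177} (1995), 708--730.

\bibitem{Ko} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem{LM} T. Le and K. Magaard, \emph{On the character degrees of Sylow $p$-subgroups of Chevalley group of type $E(p^f)$}, arXiv:1009.2864 (2010). Journal version: Forum Math. \textbf{27} (2015), 1--55.

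\bibitem{LMP1} T. Le, K. Magaard and A. Paolini, \emph{On the character degrees of a Sylow $p$-subgroup of a finite Chevalley group $G(p^f)$ over a bad prime}, arXiv:1708.05646.

\bibitem{LMP2} T. Le, K. Magaard and A. Paolini, \emph{The irreducible characters of the Sylow $p$-subgroups of the Chevalley groups $\mathrm{D}_6(p^f)$ and $\mathrm{E}_6(p^f)$}, arXiv:1712.09263.

\bibitem{San} J. Sangroniz, \emph{Character degrees of the Sylow $p$-subgroups of classical groups}, in: Groups St Andrews 2001 in Oxford, Vol. II, London Math. Soc. Lecture Note Ser. \textbf{305}, Cambridge Univ. Press, 2003, 487--493.

\bibitem{Se} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics \textbf{42}, Springer, 1977.

\bibitem{WY} D. J. Wright and A. Yukie, \emph{Prehomogeneous vector spaces and field extensions}, Invent. Math. \textbf{110} (1992), 283--314.

\end{thebibliography}

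\end{document}
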